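\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\La}{\Lambda}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\Sh}{Sh}
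\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HO}{HO}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Residues of microlocal holonomies]{Microlocal holonomies are globally regular exactly when their residues vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals and Li showed that the microlocal merodromy along a positive relative cycle of a Lagrangian filling defines a global regular function on the moduli stack of sheaves with Legendrian singular support. We replace positivity by the vanishing of non-commutative residues, which are defined for all linear combinations of relative cycles. For $\bL$-compressing systems in minimal position, this vanishing is necessary and sufficient for the merodromy to extend in all microlocal ranks. For arbitrary systems, a local form of it is sufficient, and it is strictly weaker than positivity. The proof computes the endomorphism dg-algebra of the microstalk functor in all non-positive degrees.
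\end{abstract}

\maketitle

\section{Introduction}

A Legendrian link may bound many exact Lagrangian surfaces. Microlocal sheaf theory places all of them in one algebraic moduli space, where each surface contributes an open chart parametrizing its local systems. Functions on a chart are easy to write down, by parallel transport along paths. Functions on the whole space are harder to find, and they are the ones that relate different surfaces.

The simplest model is the inclusion of the punctured line into the line: a Laurent polynomial extends when its polar part vanishes. For a Lagrangian surface, Laurent polynomials are replaced by the group algebra of a free group, and the missing point by a collection of Lagrangian disks with boundary on the surface. This article finds the corresponding notion of polar part.

\subsection{Summary}
We attach a residue to each linear combination of relative cycles and each disk of an $\bL$-compressing system. It is a matrix with finitely many non-zero entries, obtained by lifting paths to a covering space. When the boundaries of the disks are in minimal position, the residues are the only obstructions to extending the merodromy over the entire derived moduli stack. Positive cycles have no residues. The new functions come from sums of non-positive cycles whose residues cancel.

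\subsection{Scientific context}
Regularity of microlocal merodromies underlies the cluster structures of \cite{CGGLSS,CW}, where it is proven in microlocal rank one by combinatorial methods. The result closest to ours is \cite[Theorem 1.1]{CL}. For any link with a filling and an $\bL$-compressing system, it lifts the merodromy along a positive relative cycle to a Hochschild class, whose trace is a global function. That theorem gives no converse, and its functions do not generate the coordinate ring even for the Hopf link, see Example \ref{ex:hopf}.

Our criterion is tested one disk at a time. In this respect it is a non-commutative analogue of the upper bounds of \cite{BFZ}, although no normality or codimension estimate is available here. Non-commutative cluster transformations and Laurent phenomena are studied in \cite{BR,GK,STW}, and we use the description of skeleta by curve configurations from \cite{STW}. Our computation is also related to the recent theorem of Casals and Simons \cite{CS} that rainbow closures of positive braids have no higher Legendrian contact homology, see Remark \ref{rmk:LCH}.

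\subsection{Main result}\label{ssec:main}
We work over a field $k$, in the setting of \cite{CL}. Let $\La\subset T^*_\infty\R^2$ be a Legendrian link with a finite set $\ft$ of basepoints meeting every component. Let $L$ be an oriented embedded exact Lagrangian filling with zero Maslov class. Let $\D=\{\gamma_j\}$ be an $\bL$-compressing system: the $\gamma_j\subset L$ are immersed co-oriented circles in general position, bounding Lagrangian disks whose union $\bL$ with $L$ is a relative skeleton of $(T^*\R^2,\La)$. A path is \emph{positive} if each of its crossings with the $\gamma_j$ is positive.\footnote{This is the form of positivity used in \cite[Sections 4.2 and 4.5]{CL}. Non-negativity of the algebraic intersection numbers alone does not suffice in rank two, see Example \ref{ex:trefoil}.}

An object of $\Sh_{\La,\ft}(\R^2)_0$ is a compactly supported sheaf with singular support in $\La$, together with identifications of its microstalks at $\ft$ with one complex. Let $\cA$ be the dg-algebra of natural endomorphisms of this common microstalk. Let $\M(\La,\ft)$ be the derived moduli stack \cite{TV} of the subcategory $\Sh^c_{\La,\ft}(\R^2)_0$ of compact objects. The microstalk defines a perfect complex $\cV$ on $\M(\La,\ft)$, and $\M_n(\La,\ft)$ is the locus where $\cV$ is a vector bundle of rank $n$. We use the trace map of \cite[Section 4.1]{CL},
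\[
\HO:\HH_0(\Sh^c_{\La,\ft}(\R^2)_0)\lr H^0\Gamma(\M(\La,\ft),\cO).
\]

Let $S$ be the oriented surface obtained by gluing one disk, with center $*$, to $L$ along small boundary intervals around the points of $\ft$. A relative cycle of $(L,\ft)$ closes up to an element of the free group $\Pi:=\pi_1(S,*)$. The chart $T(L)\subset\M(\La,\ft)$ of the filling parametrizes local systems on $S$. Thus each $a\in k\Pi$ has a \emph{merodromy} $A_a$, an endomorphism of $\cV|_{T(L)}$, and restriction to local systems gives a homomorphism $H^0(\cA)\to k\Pi$.

We say that $\D$ is in \emph{minimal position} if the lifts of the $\gamma_j$ to the universal cover of $L$ are embedded and any two meet at most once. For embedded curves this means that there are no bigons, cf.~\cite[Section 1.2]{FM}. It is automatic if the quiver with one arrow for each double point has no loops or $2$-cycles, as for the systems of plabic fences in \cite{CG}.

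For such $\D$, let $S_j\to S$ be the covering with fundamental group $\langle\gamma_j\rangle$. The closed lift of $\gamma_j$ cuts $S_j$ into a positive and a negative side. This splits the vector space spanned by the fiber over $*$ as
\[
k[\Pi/\langle\gamma_j\rangle]=V_j^+\oplus V_j^-.
\]
The \emph{residue} $\Res_j(a):V_j^+\to V_j^-$ is the corresponding block of the action of $a\in k\Pi$. The elements without residues form a subalgebra
\[
U(\D):=\{a\in k\Pi:\ aV_j^+\subset V_j^+\text{ for all }j\}.
\]

\begin{thm}[``Residue criterion'']\label{thm:main}
Suppose that $\D$ is in minimal position. Then $H^i(\cA)=0$ for $i<0$, and the map $H^0(\cA)\to k\Pi$ is injective with image $U(\D)$. Moreover, for $a\in k\Pi$:
\begin{enumerate}
\item $A_a$ extends to an endomorphism of $\cV$ over $\M(\La,\ft)$ if and only if $a\in U(\D)$.
\item If $a\in U(\D)$, there is a class $H_a\in\HH_0(\Sh^c_{\La,\ft}(\R^2)_0)$ with $\HO(H_a)|_{T(L)}=\tr A_a$.
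\item If $a$ is a linear combination of paths in $L$ from a basepoint $t$ to a basepoint $t'\neq t$, then $\tr A_a$ extends to a regular function on $\M(\La,\ft)$ if and only if $a\in U(\D)$.
\end{enumerate}
\end{thm}

For the existence of extensions, the curves only need to be in good position near the paths involved. Taut systems, which may contain arcs, and their residues are defined in Section \ref{sec:cat}.

\begin{thm}[``Extension for arbitrary systems'']\label{thm:local}
Let $\D$ be any $\bL$-compressing system, and let $f:S'\to S$ be an immersion of a compact connected surface such that $f^{-1}(\D)$ is taut. Let $a'$ be a linear combination of paths in $S'$ between two points of $f^{-1}(*)$, all of whose residues vanish, and set $a:=f_*a'$. Then $A_a$ extends to an endomorphism of $\cV$, and $\tr A_a=\HO(H_a)|_{T(L)}$ for some $H_a\in\HH_0(\Sh^c_{\La,\ft}(\R^2)_0)$.
\end{thm}

One recovers \cite[Theorem 1.1]{CL} by taking for $S'$ a thin rectangle around a positive path. For a single cycle we also prove the converse of that theorem, and rank two is enough to detect it.

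\begin{thm}[``Regular cycles are positive'']\label{thm:single}
Suppose that the $\gamma_j$ are embedded and in minimal position. For $\eta\in\Pi$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\eta$ is freely homotopic in $S$ to a positive loop;
\item $\tr A_\eta$ is the restriction of $\HO(H)$ for some Hochschild class $H$;
\item $\tr A_\eta$ extends from $T(L)\cap\M_2(\La,\ft)$ to $\M_2(\La,\ft)$.
\end{enumerate}
\end{thm}

Under a grading hypothesis, our construction accounts for all regular functions.

\begin{cor}[``Residue-free merodromies generate'']\label{cor:all}
Suppose that $\D$ is in minimal position and $H^i(\cA)=0$ for $i>0$. Then $\Sh^c_{\La,\ft}(\R^2)_0\simeq\Perf(U(\D))$, and the classical truncation of $\M_n(\La,\ft)$ is $[\Rep_n(U(\D))/\GL_n]$. In characteristic zero, its ring of regular functions is generated by the $\HO(H_a)$ with $a\in U(\D)$.
\end{cor}

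\begin{remark}\label{rmk:LCH}
For $\La\subset\R^3$ with one basepoint per component, \cite{GPS} and \cite[Theorems 1.1 and 1.2]{AE} identify $\cA$ with the fully non-commutative Legendrian contact dg-algebra, up to reversing degrees and products. We do not use this comparison in any proof. Through it, the hypothesis of Corollary \ref{cor:all} holds when no Reeb chord has negative degree. Also, Theorem \ref{thm:main} extends the vanishing theorem of \cite{CS}, over fields, from rainbow closures to every link with a system in minimal position, graded by the filling.\hfill$\Box$
\end{remark}

\subsection{Outline of the argument}
There are three ingredients.
\begin{enumerate}
\item Degree bounds for the objects corepresenting stalks and microstalks, in Section \ref{sec:bounds}. On a disk they follow from a description of sheaves as modules over a poset of half-disks, in the spirit of \cite{FLTZ}. We carry them through the attachment of the Lagrangian disks by an alternating construction, a linear analogue of the zigzag construction in \cite{Wa}.
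\item An embedding of the polar parts of paths into explicit sheaves coming from the covers $S_j$, in Section \ref{ssec:nat}. It adapts the cell attachment technique for positive dg-algebras, cf.~\cite{KN}. Reading a residue off an off-diagonal block goes back to \cite{Ta}.
\item One-parameter families of sheaves along which a non-zero residue becomes a pole, in Section \ref{ssec:poles}.
\end{enumerate}
The passage from endomorphisms to Hochschild classes and functions is that of \cite{CL}. The results above are proven in Section \ref{ssec:proofs}.

\medskip
\noindent{\bf Notation}: Categories are $k$-linear dg-derived categories, with cohomological grading, and all functors, limits and colimits are derived. For a complex or a sheaf, $V\geq n$ means that its cohomology vanishes in degrees below $n$, and similarly for $V\leq n$. Paths are composed from right to left.

\section{Dg-categories and residues on surfaces with curves}\label{sec:cat}
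This section rewrites $\Sh_{\La,\ft}(\R^2)_0$ in terms of sheaves on a surface, defines residues in the generality that we need, and gives examples.

\subsection{Curve systems and their dg-categories}
Let $S$ be any compact connected oriented surface with non-empty boundary. Sheaves and coverings are taken over its interior. A \emph{curve system} $\D=\{\gamma_j\}$ is a finite family of co-oriented immersed circles and proper arcs whose only singularities are transverse double points. Let $p:\wt S\to S$ be the universal cover. A \emph{line} is a connected component of the pullback of some $\gamma_j$ to $\wt S$.

\begin{definition}
The system $\D$ is \emph{taut} if:
\begin{enumerate}
\item[(T1)] each line is a properly embedded copy of $\R$ in $\wt S\cong\R^2$;
\item[(T2)] two distinct lines meet at most once;
\item[(T3)] no non-trivial deck transformation preserves each of two distinct lines.\hfill$\Box$
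\end{enumerate}
\end{definition}

Let $\Sh_\D(S)$ be the category of sheaves with singular support in the union of the zero section and the conormal rays of $\D$. It has the following standard description, see \cite[Sections 3 and 5]{STZ} and \cite[Section 4]{GPS}. An object $F$ is constructible for the stratification given by $\D$. Generization from a curve to its \emph{negative} side is an isomorphism, so that there is a map $F_-\to F_+$ from the stalk on the negative side to the stalk on the \emph{positive} side. Around each double point these maps form a bicartesian square. A crossing of a path is positive if it goes from the negative side to the positive side.

The complexes $\fib(F_-\to F_+)$ form a local system $\mu_jF$ on the domain of $\gamma_j$. We obtain functors
\[
\Sh_\D(S)\xrightarrow{\ \mu\ }\cB:=\prod_j\Loc(\gamma_j)\xleftarrow{\ c\ }\cM:=\prod_j\Mod(k),
\]
where $c$ takes constant local systems. Stalks, $\mu$ and $c$ preserve limits and colimits. Write $\mu_!$ and $c_!$ for the left adjoints, and $k_j\in\cM$ for $k$ placed in the $j$th factor.

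\begin{definition}
We set $\cC(S,\D):=\Sh_\D(S)\times_\cB\cM$. For an object $X=(F,M,\mu F\simeq cM)$ and a point $x$ off the curves, we write $\ev_x(X)=X_x:=F_x$ and $M(X)=(M_j(X))_j:=M$.\hfill$\Box$
\end{definition}

The functors $\ev_x$ and $M_j$ are corepresented by compact objects $P_x$ and $K_j$. The $P_x$ generate, since an object with zero stalks is zero. By the Yoneda lemma, the complex of natural transformations $\Nat(\ev_x,\ev_y)$ is $(P_x)_y$. The objects with $M(X)=0$ form the full subcategory $\Loc(S)$. Morphisms from or to a local system are just morphisms of the underlying sheaves.

\subsection{Comparison with sheaves with Legendrian singular support}\label{ssec:compare}

\begin{lemma}\label{lem:model}
In the setting of Section \ref{ssec:main} there is an equivalence $\Sh_{\La,\ft}(\R^2)_0\simeq\cC(S,\D)$. It takes the common microstalk to $\ev_*$, and the objects coming from $L$ to $\Loc(S)$. The system $\D$ on $S$ satisfies \textup{(T3)}, and it is taut if it is in minimal position.
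\end{lemma}

\begin{proof}
The skeleton $\bL$ is contractible, so $L$ is connected and the classes $[\gamma_j]$ form a basis of $H_1(L)$. By \cite[Sections 3.1 and 3.3]{CL}, $\Sh_\La(\R^2)_0$ is the category of global sections of the Kashiwara--Schapira stack on $\bL$, compatibly with basepoints. Cover $\bL$ by a neighborhood of $L$ and the open disks. As in \cite{STW}, descent gives $\Sh_\D(L)\times_\cB\cM$, where the gluing along each $\gamma_j$ may differ from ours by a shift and a rank one twist. The shift is absorbed into $M_j$. As the $[\gamma_j]$ form a basis, the twists are removed by tensoring with a rank one local system on $L$. We fix this normalization of $T(L)$ throughout. Another one multiplies merodromies by a character of $\Pi$.

The pointed category is defined in \cite{CL} as a pushout along left adjoints, which is the pullback along their right adjoints. It therefore adds a complex identified with the stalks at $\ft$. This is the same as gluing in the disk centered at $*$.

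The $[\gamma_j]$ are part of a basis of $H_1(S)$, so the stabilizers of lines are maximal cyclic subgroups of $\Pi$. In a free group, such subgroups are their own normalizers, and two of them coincide if they meet non-trivially. Stabilizers of lines over different curves differ in homology. This proves (T3). Finally, $p^{-1}(L)$ is a disjoint union of universal covers of $L$, so minimal position gives (T1) and (T2).
\end{proof}

We use two facts that follow from the definitions of $\M(\La,\ft)$ and $\HO$, cf.~\cite[Section 3]{TV} and \cite[Sections 4.1 and 4.3]{CL}.
\begin{enumerate}
\item[(M1)] An object of $\cC(S,\D)$ with coefficients in a commutative $k$-algebra $R$, and with stalks perfect over $R$, defines an $R$-point of $\M(\La,\ft)$. It lies in $T(L)$ over the locus where $M$ vanishes.
\item[(M2)] A class in $H^0\Nat(\ev_x,\ev_x)$ is an endomorphism of $P_x$. It acts on the stalk at $x$ of the universal object and it has a class in $\HH_0$. The image of that class under $\HO$ is the trace of the action.
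\end{enumerate}

\subsection{Residues}
Assume (T1). Let $q_j:S_j\to S$ be the quotient of $\wt S$ by the stabilizer of a line over $\gamma_j$. The image of that line is the \emph{core} of $S_j$. It is embedded and it maps to $\gamma_j$ with degree one. It separates $S_j$ into a closed negative side $S_j^-$ and an open positive side $S_j^+$, whose inclusions are homotopy equivalences.

For $x,y$ off the curves, let $k\pi(x,y)$ be the vector space spanned by homotopy classes of paths from $x$ to $y$. Such a path $\eta$ sends a point $x'\in q_j^{-1}(x)$ to the endpoint $\eta x'$ of its lift. Let $\pr^-$ be the projection of $k[q_j^{-1}(y)]$ which kills the points of $S_j^+$ and fixes those of $S_j^-$.

\begin{definition}
The \emph{residue} of $a\in k\pi(x,y)$ along $\gamma_j$ is the linear map
\[
\Res_j(a):k[q_j^{-1}(x)\cap S_j^+]\lr k[q_j^{-1}(y)\cap S_j^-],\qquad x'\longmapsto\pr^-(ax').
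\]
\end{definition}

A lift of $\eta$ contributes only if it crosses the core negatively. So $\Res_j(\eta)$ has at most as many non-zero entries as $\eta$ has negative crossings with $\gamma_j$. In particular, positive paths have no residues.

\subsection{A few examples}
The following two systems are those of the $A_1$ and $A_2$ singularities in \cite{Ca}.

\begin{example}[Hopf link]\label{ex:hopf}
Here $L$ is an annulus with core $\gamma_1$ and one basepoint on each boundary circle. Let $u$ be a path crossing $\gamma_1$ once positively, and $m$ the boundary loop at its initial point. Exactly one lift of $u^{-1}$ crosses the core, and its endpoint is fixed by $m$. Hence $w:=(1-m)u^{-1}$ lies in $U(\D)$, although neither of its two terms does. The ring of functions on $\M_1(\La,\ft)$ is $k[u,w,(1-uw)^{-1}]$, cf.~\cite[Section 2.5.2]{CL}. Positive cycles generate only $k[u,m^{\pm1}]$, which does not contain $w$.\hfill$\Box$
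\end{example}

\begin{example}[Trefoil]\label{ex:trefoil}
Here $L$ is a punctured torus with one basepoint, and $\gamma_1,\gamma_2$ meet once. The group $\Pi$ is freely generated by the push-offs $u$ of $\gamma_2$ and $v$ of $\gamma_1$ to their negative sides, oriented so as to be positive. The space $V_1^+\subset k[\Pi/\langle v\rangle]$ is spanned by the reduced words ending in the letter $u$, and $V_2^+\subset k[\Pi/\langle u\rangle]$ by those ending in $v$. Then $U(\D)$ contains
\[
u,\quad v,\quad (1-v)u^{-1},\quad (1-u)v^{-1},\quad (1-u-v)v^{-1}u^{-1}.
\]
For the last element, the only basis vectors that need checking are $u\in V_1^+$ and $uv\in V_2^+$, which are sent to $-u$ and $-v$. Up to signs, these elements lift all five cluster variables of type $A_2$.

The loop $\eta=vu^2vu^{-2}$ has algebraic intersection numbers $0$ and $2$ with the two curves. Nevertheless its trace is not regular in rank two. In the family of Proposition \ref{prop:rank2} for $\gamma_1$, we have $v=\mathrm{diag}(1,\lambda)$ and $u=h\cdot\mathrm{diag}(z,1)$. The coefficient of $z^{-1}$ in $\tr A_\eta$ is $(h^{-1}vh)_{12}(hvh^{-1})_{21}\neq0$.\hfill$\Box$
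\end{example}

\section{Degree bounds for corepresenting objects}\label{sec:bounds}
Throughout this section $\D$ is taut. The goal is Proposition \ref{prop:bounds}, which bounds the degrees of $P_x$ and $K_j$. We treat a disk, then the surface, and then attach the Lagrangian disks. For a line $\ell$, let $Z_\ell\subset\wt S$ be its closed negative side, and let $\mu_\ell F$ be $\fib(F_-\to F_+)$ at a chosen point of $\ell$. Note that $\mu_\ell k_{Z_\ell}=k$ and $\mu_{\ell'}k_{Z_\ell}=0$ for $\ell'\neq\ell$.

\subsection{Sheaves on a disk}

\begin{lemma}\label{lem:disk}
If $S$ is a disk, every $F\in\Sh_\D(S)$ is a finite iterated extension of sheaves $W\otimes k_Z$, where $W\in\Mod(k)$ and $Z$ is $S$ or one of the $Z_\ell$.
\end{lemma}

\begin{proof}
Call a side $H$ of an arc $\ell$ a \emph{cap} if it contains no other arc. Let $N$ be a thin open collar of $\ell$. We first show that, for a cap,
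\begin{equation}\label{eq:sweep}
\Gamma(S,F)\xrightarrow{\ \sim\ }\Gamma((S\setminus H)\cup N,F).
\end{equation}
Every other arc meeting $H$ crosses $\ell$ exactly once. Orient its part in $H$ away from $\ell$. If such an arc $\alpha$ has a double point inside $H$, let $\alpha^\dagger$ be the first arc it meets there, and let $\Delta_\alpha$ be the triangle with sides on $\alpha$, $\alpha^\dagger$ and base on $\ell$. An arc passing through the interior of $\Delta_\alpha$ misses the side on $\alpha$ and crosses $\alpha^\dagger$ at most once, so it starts on the base.

Choose $\alpha$ with the shortest base. An arc $\beta$ starting inside this base must leave $\Delta_\alpha$, so its first double point lies in $\Delta_\alpha$. Then $\beta^\dagger$ also starts on the closed base, and $\Delta_\beta$ has a shorter base. Therefore no arc enters $\Delta_\alpha$. We can then push the frontier of the open set in \eqref{eq:sweep} across $\Delta_\alpha$, keeping it transverse to all arcs. This deformation is non-characteristic, so it does not change the sections of $F$, see \cite[Prop.~2.7.2]{KS} and \cite{RS}. Repeat with the new frontier in place of $\ell$. When no double point is left, the remaining region is a stratified product, and \eqref{eq:sweep} follows.

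If the cap is the positive side, \eqref{eq:sweep} gives $\Gamma(S,F)\simeq\Gamma(\operatorname{int}Z_\ell,F)$, because generization to the negative side is invertible. If the cap is the negative side, it gives
\begin{equation}\label{eq:minimal}
\Hom(k_{Z_\ell},F)=\fib\big(\Gamma(S,F)\to\Gamma(S\setminus Z_\ell,F)\big)\simeq\Gamma_{Z_\ell\cap N}(N,F)\simeq\mu_\ell F.
\end{equation}

We claim that \eqref{eq:minimal} holds whenever $Z_\ell$ is minimal under inclusion. If $Z_\ell$ is not a cap, it contains a cap of an arc $\ell'$ disjoint from $\ell$. By minimality, that cap is the positive side of $\ell'$. Replacing $S$ by $\operatorname{int}Z_{\ell'}$ then changes neither $\Gamma(S,F)$ nor $\Gamma(S\setminus Z_\ell,F)$. It removes one arc. It keeps $Z_\ell$ minimal, since the position of each remaining arc relative to $\ell$ is unchanged. The claim follows by induction.

Finally, we prove the lemma by induction on the number of arcs. With no arcs, $F$ is constant. Otherwise take $Z_\ell$ minimal. By \eqref{eq:minimal}, the cone of $\Hom(k_{Z_\ell},F)\otimes k_{Z_\ell}\to F$ is killed by $\mu_\ell$, so it belongs to $\Sh_{\D\setminus\{\ell\}}(S)$.
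\end{proof}

\subsection{From the universal cover to the surface}
Let $\wt P_x$ and $\wt K_\ell$ corepresent $\ev_x$ and $\mu_\ell$ on the category $\Sh_\D(\wt S)$ defined by the lines.

\begin{prop}\label{prop:cover}
For all $x,y\in\wt S$ off the lines, and all lines $\ell\neq\ell'$,
\[
\mu_\ell\wt P_x\geq1,\qquad(\wt K_\ell)_y\geq0,\qquad\mu_{\ell'}\wt K_\ell\geq1,\qquad\mu_\ell\wt K_\ell=k.
\]
\end{prop}

\begin{proof}
These complexes are $\Nat(\ev_x,\mu_\ell)$, $\Nat(\mu_\ell,\ev_y)$, $\Nat(\mu_\ell,\mu_{\ell'})$ and $\Nat(\mu_\ell,\mu_\ell)$. Suppose first that $S$ is a disk. The $k_Z$ are compact, since $\Hom(k_Z,-)$ is a finite limit of stalks, and they generate by Lemma \ref{lem:disk}. By (T2), each $Z'\setminus Z$ is empty or contractible. Thus
\[
\Hom(k_Z,k_{Z'})=C^*(Z',Z'\setminus Z;k)=\begin{cases}k&\text{if }Z'\subset Z,\\0&\text{otherwise.}\end{cases}
\]
Hence colimit-preserving functors $\Sh_\D(S)\to\Mod(k)$ form the derived category of representations of the finite poset of the sets $Z$, with an arrow $Z\to Z'$ when $Z'\subset Z$. The functor $\mu_\ell$ is the simple representation at $Z_\ell$. The functor $\ev_x$ is an ordinary representation generated by its value at $S$, so it has no non-zero map to $\mu_\ell$. Ordinary representations have no negative Ext groups, and there are no non-zero maps between distinct simple ones. A simple representation of a finite poset has no higher self-extensions. This proves the four statements.

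In general, exhaust $\wt S$ by compact disks $B_1\subset B_2\subset\cdots$ with generic boundaries. The induced systems of arcs are taut, and $\Sh_\D(\wt S)=\lim\Sh_\D(B_n)$ along functors preserving limits and colimits. So its category of compact objects is the filtered colimit of those of the $\Sh_\D(B_n)$, along the left adjoints \cite[Section 5.5.7]{Lu}. Each of the four complexes is then the filtered colimit of the corresponding complexes for the $B_n$, and the statements pass to the colimit.
\end{proof}

Call $G\in\cB$ \emph{free} if the cohomology groups of its $j$th component are free $k[\pi_1(\gamma_j)]$-modules, for all $j$. Define
\[
\Theta G:=\fib(G\to\mu\mu_!G),\qquad\Theta'G:=\fib(G\to cc_!G).
\]

\begin{cor}\label{cor:surface}
Let $G\in\cB$ with $G\geq n$.
\begin{enumerate}
\item We have $\mu_!G\geq n$. The object $\Theta G$ is free and $\Theta G\geq n+2$.
\item If $G$ is free, then $c_!G\geq n$ and $\Theta'G\geq n$.
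\item If $P_x^\circ$ corepresents $\ev_x$ on $\Sh_\D(S)$, then $\mu P_x^\circ$ is free and $\mu P_x^\circ\geq1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The functor $\mu$ commutes with $p_*$, since it commutes with products. Passing to left adjoints gives $p^*\mu_!G=\bigoplus_\ell G_\ell\otimes\wt K_\ell$, where $G_\ell$ is the value of $p^*G$ on $\ell$. By Proposition \ref{prop:cover}, this is $\geq n$, and
\[
(\Theta G)_{\ell'}=\bigoplus_{\ell\neq\ell'}G_\ell\otimes\mu_{\ell'}\wt K_\ell[-1]\ \geq\ n+2.
\]
By (T3), the stabilizer of $\ell'$ permutes these summands freely.

(2) There is nothing to prove for an arc. On a circle with monodromy $m$, the complex $c_!G$ is the cone of $1-m$, which is injective on free modules. Thus $H^i(c_!G)=H^i(G)/(1-m)$, and $G\to cc_!G$ is surjective on cohomology.

(3) We have $P_x^\circ=p_!\wt P_{\tilde x}$ for any lift $\tilde x$. Hence $(\mu P_x^\circ)_\ell=\bigoplus_{\tilde x\in p^{-1}(x)}\mu_\ell\wt P_{\tilde x}\geq 1$, and again the summands are permuted freely.
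\end{proof}

\subsection{Attaching the disks}

\begin{prop}\label{prop:bounds}
In $\cC(S,\D)$ we have
\[
M(P_x)\geq1,\qquad(K_j)_y\geq0,\qquad\cone\big(k_j\to M(K_j)\big)\geq1,
\]
where the last map is given by the identity of $K_j$.
\end{prop}

\begin{proof}
Consider the category of triples $X=(F,G,M)$ in $\Sh_\D(S)\times\cB\times\cM$ equipped with maps $\mu F\leftarrow G\to cM$. Set
\[
\delta X:=\fib(G\to cM),\qquad\delta'X:=\fib(G\to\mu F).
\]
Then $\cC(S,\D)$ is the full subcategory where $\delta$ and $\delta'$ vanish. These two functors preserve colimits. Their left adjoints are $RG=(\mu_!G,G,0)$ and $R'G=(0,G,c_!G)$, and
\[
\delta R=\mathrm{id},\qquad\delta'R=\Theta,\qquad\delta'R'=\mathrm{id},\qquad\delta R'=\Theta'.
\]
The operations
\[
\sigma X:=\cone(R\delta X\to X),\qquad\sigma'X:=\cone(R'\delta'X\to X)
\]
do not change $\Hom(X,Y)$ for $Y\in\cC(S,\D)$, by adjunction.

Say that $X$ has \emph{type I} if $\delta'X=0$ and $\delta X\geq1$. Say that it has \emph{type II} if $\delta X=0$ and $\delta'X$ is free and $\geq2$. Corollary \ref{cor:surface} gives the following.
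\begin{itemize}
\item If $X$ has type I, then $\sigma X$ has type II, because $\delta'\sigma X=\Theta\delta X[1]$. The map $X\to\sigma X$ is an isomorphism on $M$. On $F$ its cone is $\mu_!\delta X[1]\geq0$.
\item If $X$ has type II, then $\sigma'X$ has type I, because $\delta\sigma'X=\Theta'\delta'X[1]$. The map $X\to\sigma'X$ is an isomorphism on $F$. On $M$ its cone is $c_!\delta'X[1]\geq1$.
\end{itemize}
Starting from $X$ of either type, apply the two operations alternately and let $X_\infty=(F_\infty,G_\infty,M_\infty)$ be the colimit. Each of $\delta,\delta'$ vanishes on every other term, so $X_\infty\in\cC(S,\D)$. It corepresents the restriction of $\Hom(X,-)$ to $\cC(S,\D)$, and
\[
\cone(F\to F_\infty)\geq0,\qquad\cone(M\to M_\infty)\geq1.
\]
The triple $(0,0,k_j)$ has type I and yields $K_j$. The triple $(P_x^\circ,0,0)$ has type II, by Corollary \ref{cor:surface}(3), and yields $P_x$. The three bounds follow.
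\end{proof}

\section{Residues and regular functions on moduli stacks}
Section \ref{ssec:nat} computes the natural transformations between stalks, and Section \ref{ssec:poles} constructs the families with poles. These are combined in Section \ref{ssec:proofs}.

\subsection{Natural transformations between stalks}\label{ssec:nat}
Let $\D$ be taut. Let $\cK\subset\cC(S,\D)$ consist of the objects $X$ with $\Hom(X,E)=0$ for all $E\in\Loc(S)$. It contains the $K_j$ and is closed under shifts and colimits. An object $X\in\cK$ with $M(X)=0$ is a local system, and hence is zero.

\begin{lemma}\label{lem:cells}
Let $X\in\cK$ with $M(X)\geq0$. Then:
\begin{enumerate}
\item $X_y\geq0$ for all $y$;
\item $\Hom(X,J)\leq0$ for every $J\in\cC(S,\D)$ such that $M(J)$ is concentrated in degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $X_0:=X$ and define inductively
\[
C_n:=\bigoplus_jM_j(X_n)\otimes K_j,\qquad X_{n+1}:=\cone(C_n\to X_n),
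\]
using the evaluation map. The maps $k_j\to M(K_j)$ give a section of $M(C_n)\to M(X_n)$. If $M(X_n)\geq0$, the complementary summand is $\geq1$ by Proposition \ref{prop:bounds}. So $M(X_{n+1})\geq0$, and the map $M(X_n)\to M(X_{n+1})$ is zero. Thus $\colim X_n$ is an object of $\cK$ killed by $M$, and it vanishes.

It follows that $X=\colim Y_n$, where $Y_n:=\fib(X\to X_n)$ satisfies $Y_0=0$ and $\cone(Y_n\to Y_{n+1})=C_n$. The stalks of $C_n$ are $\geq0$ by Proposition \ref{prop:bounds}, which proves (1). Also $\Hom(C_n,J)=\Hom(M(X_n),M(J))\leq0$. Hence the complexes $\Hom(Y_n,J)$ are $\leq0$ and their transition maps are surjective on $H^0$. By the Milnor sequence their limit is $\leq0$, which proves (2).
\end{proof}

\begin{thm}\label{thm:nat}
Let $\D$ be taut and let $x,y$ lie off the curves. Then $\Nat(\ev_x,\ev_y)\geq0$ on $\cC(S,\D)$, and restriction to local systems is an isomorphism
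\[
H^0\Nat(\ev_x,\ev_y)\xrightarrow{\ \sim\ }\{a\in k\pi(x,y):\ \Res_j(a)=0\text{ for all }j\}.
\]
\end{thm}

\begin{proof}
\emph{Step 1: the object of polar parts.} Let $E:=p_!k_{\wt S}$, with a lift $\tilde x$ of $x$ fixed, so that $E_y=k\pi(x,y)$. This local system corepresents $\ev_x$ on $\Loc(S)$. The constant path $1_x\in E_x$ gives a map $P_x\to E$, whose stalk at $y$ is the restriction map in the statement. Its cone $Q$ lies in $\cK$, and $M(Q)=M(P_x)[1]\geq0$ by Proposition \ref{prop:bounds}. By Lemma \ref{lem:cells}(1), $Q_y\geq0$. Therefore $(P_x)_y\geq0$ and
\begin{equation}\label{eq:kernel}
H^0((P_x)_y)=\ker\big(k\pi(x,y)\to H^0(Q_y)\big).
\end{equation}

\emph{Step 2: test objects.} Set $J_j:=(q_j)_!k_{S_j^-}$. This is a sheaf in degree zero with stalks $(J_j)_y=k[q_j^{-1}(y)\cap S_j^-]$. The core has degree one over $\gamma_j$, so $\mu J_j=ck_j$, and $J_j$ is an object of $\cC(S,\D)$ with $M(J_j)=k_j$. For a local system $E'$,
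\[
\Hom(J_j,E')=\fib\big(\Gamma(S_j,q_j^*E')\to\Gamma(S_j^+,q_j^*E')\big)=0.
\]
Hence $J_j\in\cK$.

\emph{Step 3: the test objects detect $H^0(Q_y)$.} Put $W_j:=H^0M_j(Q)$ and
\[
C:=\bigoplus_jW_j\otimes K_j,\qquad J:=\bigoplus_jW_j\otimes J_j.
\]
By Proposition \ref{prop:bounds}, $M(C)\geq0$ and the evaluation maps $C\to Q$ and $C\to J$ are isomorphisms on $H^0M$. So $Y:=\cone(C\to Q)$ lies in $\cK$ and has $M(Y)\geq0$. The obstruction to extending $C\to J$ over $Q$ lies in $H^1\Hom(Y,J)$, which vanishes by Lemma \ref{lem:cells}(2). An extension $Q\to J$ is an isomorphism on $H^0M$, so Lemma \ref{lem:cells}(1) applies to its cone. Thus $H^0(Q_y)\to J_y$ is injective. Let $\phi:E\to Q\to J$ be the composite. Then $\phi(1_x)=0$, and \eqref{eq:kernel} is the kernel of $\phi$ on $E_y$.

\emph{Step 4: maps from $E$ to test objects are residues.} For $x'\in q_j^{-1}(x)$, let $p_{x'}:\wt S\to S_j$ be the covering map over $S$ with $p_{x'}(\tilde x)=x'$. Then
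\[
p^*J_j=\bigoplus_{x'\in q_j^{-1}(x)}p_{x'}^*k_{S_j^-},
\]
and each summand is the constant sheaf on a closed half-plane. By adjunction, $\phi$ is a section of $p^*J$. Its component in the summand $x'$ is a constant $s_{x'}\in W_j$. The lift at $\tilde x$ of a path $\eta$ ends at a point which $p_{x'}$ sends to $\eta x'$. Therefore
\[
\phi(a)=\sum_j\ \sum_{x'\in q_j^{-1}(x)}s_{x'}\otimes\pr^-(ax').
\]
The condition $\phi(1_x)=0$ says that $s_{x'}=0$ for $x'\in S_j^-$. The remaining terms are $s_{x'}\otimes\Res_j(a)(x')$. So an element without residues lies in \eqref{eq:kernel}.

Conversely, let $x'\in q_j^{-1}(x)\cap S_j^+$. The constant section of the summand $x'$ is a map $E\to J_j$, given by $a\mapsto\Res_j(a)(x')$. It kills $1_x$, so its composite with $P_x\to E$ is zero. Hence the residues vanish on \eqref{eq:kernel}.
\end{proof}

\subsection{Families with poles}\label{ssec:poles}
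We return to the setting of Section \ref{ssec:main}. Each of the two constructions below involves a single curve, and neither needs (T2).

\begin{prop}\label{prop:pole}
Suppose that the lines over $\gamma_j$ are embedded and that $a\in k\Pi$ has $\Res_j(a)\neq0$. For some $n$ there is a map $\Spec k[z]\to\M_n(\La,\ft)$, taking $\{z\neq0\}$ into $T(L)$, along which $A_a$ has a pole at $z=0$.
\end{prop}

\begin{proof}
Choose $x'\in S_j^+$ and $y'\in S_j^-$ over $*$ such that the coefficient $r$ of $y'$ in $ax'$ is non-zero. Represent the finitely many terms of $a$ by loops. Let $\Sigma\subset S_j$ be the union of the core and of their lifts at $x'$. Finitely generated subgroups of a free group are separable \cite{Ha}. Equivalently, any compact subset of the corresponding cover embeds in an intermediate finite cover \cite[Lemma 1.4]{Sc}. So $q_j$ factors through a cover $S'\to S$ of finite degree $n$ in which $\Sigma$ embeds. The core becomes a simple closed curve $\gamma'\subset S'$ of degree one over $\gamma_j$.

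Let $F'$ be the sheaf on $S'$ which is constant with stalk $k[z]$ on $\gamma'$ and on its complement, with generization maps $1$ to the negative side and $z$ to the positive side. Let $F$ be its pushforward to $S$. The stalks of $F$ are free of rank $n$, the local system $\mu_jF$ is constant with value $(k[z]/z)[-1]$, and $\mu_iF=0$ for $i\neq j$. By (M1), $F$ defines a map as in the statement.

The holonomy of $F'$ along a path is $z$ raised to its intersection number with $\gamma'$. Since $\Sigma$ embeds, one of the chosen lifts ends at $y'$ in $S'$ exactly when it does so in $S_j$, and in that case the intersection number is $-1$. So the $(y',x')$ entry of $A_a$ is $rz^{-1}$.
\end{proof}

The second family is a variant of the classical bending of a representation along a simple closed curve. Call a loop \emph{$\gamma_j$-reduced} if each of its arcs between cyclically consecutive crossings with $\gamma_j$ lifts to a path joining two different lines.

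\begin{prop}\label{prop:rank2}
Suppose that $\gamma_j$ is embedded. There are a field extension $k'/k$ and a map $\Spec k'[z]\to\M_2(\La,\ft)$, taking $\{z\neq0\}$ into $T(L)$, with the following property. If $\eta$ is $\gamma_j$-reduced and has $N>0$ negative crossings with $\gamma_j$, then $\tr A_\eta$ has a pole of order exactly $N$ at $z=0$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma_j$ and base $\Pi$ at a point of $\gamma$. Let $\rho:\Pi\to\GL_2(k')$ send a free basis to matrices with algebraically independent entries, with $k'$ algebraically closed. It is faithful, because it specializes to an embedding of $\Pi$ in $\GL_2(k(s))$. Since $[\gamma]\neq0$ in homology, specializing to diagonal matrices shows that $\rho(\gamma)$ has distinct eigenvalues.

In an eigenbasis of $\rho(\gamma)$, all four entries of $\rho(g)$ are non-zero for $g\notin\langle\gamma\rangle$. Otherwise $\rho(\gamma)$ and $\rho(g\gamma g^{-1})$ would share an eigenline. Then $\gamma$ and $g\gamma g^{-1}$ would generate a solvable, hence cyclic, subgroup of $\Pi$, contradicting (T3).

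Twist $\rho$ by a character so that the first eigenvalue of $\rho(\gamma)$ is $1$, and let $E$ be the resulting local system. Let $F$ equal $E\otimes k'[z]$ on $\gamma$ and on its complement, with generization maps $1$ to the negative side and $d:=\mathrm{diag}(z,1)$ to the positive side. Then $\mu_jF$ is constant with value $(k'[z]/z)[-1]$ and the other $\mu_iF$ vanish, so (M1) applies.

If the crossings of $\eta$ with $\gamma$ have signs $\epsilon_1,\dots,\epsilon_m$, then
\[
\tr A_\eta=\tr\big(\rho(g_m)d^{\epsilon_m}\cdots\rho(g_1)d^{\epsilon_1}\big),\qquad g_i\notin\langle\gamma\rangle.
\]
The lowest order terms of $d^{-1}$ and $d$ are $z^{-1}e_{11}$ and $e_{22}$. So the lowest possible power of $z$ is $z^{-N}$. Its coefficient is a product of one entry of each $\rho(g_i)$, which is non-zero.
\end{proof}

\subsection{Proofs of the main results}\label{ssec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
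By Lemma \ref{lem:model}, $\D$ is taut and $\cA=\Nat(\ev_*,\ev_*)$. The statements about $\cA$ are then Theorem \ref{thm:nat}. If $a\in U(\D)$, apply (M2) to its lift in $H^0(\cA)$. This gives an extension of $A_a$ and the class $H_a$. If $a\notin U(\D)$, take the family of Proposition \ref{prop:pole}. An extension of $A_a$ would pull back to a matrix over $k[z]$, so none exists. This proves (1), (2) and one direction of (3).

For the other direction, suppose that $\tr A_a$ extends but $a\notin U(\D)$, and take the same family. Changing its trivialization at $t'$ by $g\in\GL_n(k)$ gives another family. Since $t\neq t'$, this replaces $A_a$ by $gA_a$. Hence $\tr(gA_a)\in k[z]$ for all $g$. Invertible matrices span all matrices, so $A_a$ has no pole, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Pulling back sheaves and trivializations gives a functor $f^*:\cC(S,\D)\to\cC(S',f^{-1}(\D))$ which commutes with stalks and preserves local systems. By Theorem \ref{thm:nat}, $a'$ lifts to a natural transformation between two stalk functors on the target. Composing it with $f^*$ gives a class in $H^0(\cA)$ which acts on local systems by $f_*a'$. Now apply (M2).
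\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
The implication (a)$\Rightarrow$(b) is the argument of \cite{CL}: the maps $F_-\to F_+$ along a positive loop compose to an endomorphism of a stalk functor, and (M2) applies. The implication (b)$\Rightarrow$(c) is clear.

For (c)$\Rightarrow$(a) we may assume $\eta\neq1$. By Proposition \ref{prop:rank2}, it suffices to find a loop freely homotopic to $\eta$ which is $\gamma_j$-reduced for all $j$ at once. We use the usual innermost bigon argument. Among the generic simple essential loops in the annulus $\wt S/\langle\eta\rangle$, choose $\zeta$ with the fewest crossings with the lifted curves. We claim that its preimage $\wt\zeta\subset\wt S$ meets each line at most once. The image of $\zeta$ in $S$ is then the required loop.

If the claim fails, there is a disk $\Delta$ on one side of $\wt\zeta$, bounded by a segment of $\wt\zeta$ and a segment of a line $\ell$. Take $\Delta$ minimal under inclusion. By minimality and (T2), each segment of a line crossing $\Delta$ joins its two sides. The curves are embedded, so no translate of $\ell$ crosses $\ell$. The translates of $\Delta$ by powers of $\eta$ are therefore nested or disjoint, and minimality makes them disjoint. So $\Delta$ embeds in the annulus, and pushing $\zeta$ across it removes two crossings. This contradicts the choice of $\zeta$.
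\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
A sheaf in $\Sh_\La(\R^2)_0$ with zero microstalks at $\ft$ is locally constant and compactly supported, hence zero. So $P_*$ is a compact generator and $\Sh_{\La,\ft}(\R^2)_0\simeq\Mod(\cA)$. By Theorem \ref{thm:main} and the hypothesis, $\cA\simeq U(\D)$. A point of $\M_n(\La,\ft)$ over an ordinary ring is thus a rank $n$ vector bundle with an action of $U(\D)$, which describes the truncation. In characteristic zero, the conjugation invariants of tuples of matrices are generated by traces of words \cite{Pr}. By linear reductivity they surject onto $\cO(\Rep_n(U(\D)))^{\GL_n}$. By (M2), the trace of $a\in U(\D)$ is $\HO(H_a)$.
\end{proof}

\subsection{A comment on generality}
Theorem \ref{thm:nat} does not refer to the ambient manifold. It applies to any Weinstein pair of dimension four whose microlocal category has the form $\cC(S,\D)$ with $\D$ taut.

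Condition (T2) cannot be dropped from that theorem. Take two arcs in a disk, both co-oriented upwards, which cross twice. Place $k[z]^2$ in the bottom region and $z^{-1}k[z]^2$ in the top one. In the three middle regions place the intermediate lattices given by three distinct one-dimensional subspaces of the quotient. Both squares are bicartesian. The left and right regions lie on the same side of each arc, so the path between them has no residues. Yet its holonomy has a pole.

Two questions are not settled here. First, our criterion concerns all ranks at once, and in one fixed rank more elements of $k\Pi$ may have regular merodromy. Second, the trace of a linear combination of closed loops depends only on its class modulo commutators. For such traces we give a sufficient condition in general, and a characterization only in the cases of Theorems \ref{thm:main}(3) and \ref{thm:single}.

\end{document}
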